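\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{asss}[theorem]{Assumptions}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Xx}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\jump}{jump}
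\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\ran}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Spectral Flow without Unique Continuation]
{The General Spectral Flow Formula\\ without Unique Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral flow of a curve of self-adjoint elliptic boundary problems is known to be minus the Maslov index of the boundary conditions and the Cauchy data spaces, provided that the solutions with vanishing Cauchy data form spaces of constant dimension. We remove this hypothesis for operators of every order. The formula then contains one more integer. It does not depend on the boundary conditions, and we compute it from the arguments of the small eigenvalues of a canonical dissipative realization. Examples show that it cannot be omitted.

The Maslov index is taken in $L^2$ over the boundary. For operators of first order we assume only that the curve is continuous as a curve of bounded operators from $H^1$ to $L^2$. This rests on a Lipschitz estimate for the graph of the operator together with its trace, which we derive from a Carleson measure estimate.
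\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\{A_s\}_{s\in[0,1]}$ be a curve of formally self-adjoint elliptic operators on a compact manifold with boundary, with self-adjoint boundary conditions $\la_s$ and Cauchy data spaces $\mu_s$. The spectral flow records, with signs, the passages of eigenvalues through zero. The Maslov index records the intersections of $\la_s$ with $\mu_s$. One therefore expects that
\begin{equation}\label{e:classical}
\SF\{A_{s,\la_s}\}=-\Mas\{\la_s,\mu_s\}.
\end{equation}
However, an \emph{inner solution}, that is, a solution of $A_su=0$ with vanishing Cauchy data, lies in the kernel of every realization and leaves no trace on the boundary. The absence of such solutions is called the \emph{weak inner unique continuation property} (UCP). We determine what becomes of \eqref{e:classical} when nothing is assumed about them.

\subsection{History}

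Formulae of this kind were proved for Dirac operators by T.~Yoshida \cite{Yo91}, L.~Nicolaescu \cite{Ni95}, and P.~Kirk and M.~Lesch \cite{KL04}. B.~Booss-Bavnbek and K.~Furutani \cite{BF98} treated bounded perturbations of a fixed symmetric operator. In 2004, Booss-Bavnbek and C.~Zhu \cite[Theorem 0.1]{BZ04} gave \eqref{e:classical} in $L^2$ over the boundary for first order operators with varying principal symbol. They assumed a symmetric tangential symbol, pseudo-differential boundary conditions, and weak inner UCP. Their theorem is our starting point.

In 2018, the same authors \cite[Theorem 4.5.4]{BZ18} reached operators of every order, under a condition on the inner solutions which generalizes weak inner UCP and produces no additional term. M.~Prokhorova \cite{Pr24} proved a $K^1$-valued formula in the space of abstract boundary values, assuming that the dimension of the inner solution spaces is locally constant. In 2026, X.~Hu, A.~Portaluri and L.~Wu \cite{HPW26} treated gap-continuous curves of injective symmetric Fredholm operators. For Sturm--Liouville operators they restore injectivity by cutting the interval. They also note that the abstract formula fails without injectivity, already for the operators $s-\frac12$ on a line.

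A second line of work concerns the continuity of the Calder\'on projections, which is needed to define the right side of \eqref{e:classical}. In \cite{BZ04} it is asserted, with a reference to separate work, for curves that are continuous from $H^1$ to $L^2$. The proofs known to us \cite{BLP05,BLZ09,BCLZ,BDZZ} use stronger topologies. The most general one, by Booss-Bavnbek, J.~Deng, Y.~Zhou and Zhu \cite{BDZZ}, assumes continuity of the operators and of their Green forms on a whole scale of Sobolev spaces. It also assumes constant dimension of the inner solution spaces, a condition suggested in \cite{HKL04}.

\subsection{The Setting and the Obstacles}\label{ss:setting}

Let $M$ be a smooth compact Riemannian manifold with boundary $\Si$, not necessarily connected, and let $E\to M$ be a Hermitian bundle. Let $A$ be a formally self-adjoint elliptic differential operator of order $m\ge1$ on $E$ with smooth coefficients. Inner products are linear in the first variable. We write
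\[
X=L^2(M;E),\quad H^m=H^m(M;E),\quad H^t_\Si=H^t(\Si;(E|_\Si)^m),\quad L=H^0_\Si .
\]
The norms on $\Si$ are defined by $\Phi=(1+\nabla^*\nabla)^{1/2}$. As in \cite{BDZZ}, the trace $\gamma\colon H^m\to H^{m/2}_\Si$ consists of the normal derivatives of orders $j=0,\dots,m-1$, multiplied by $\Phi^{(m-1)/2-j}$. Green's formula reads
\[
\ip{Au}{v}-\ip{u}{Av}=\w(\gamma u,\gamma v),\qquad \w(y,y')=-\ip{Jy}{y'}_L .
\]
Here $J=J(A)$ is an invertible skew-adjoint classical pseudo-differential operator of order $0$, linear in $A$. For $m=1$, $\gamma$ is the restriction to $\Si$ and $J$ is a bundle map.

Let $Z(A)=\{u\in H^m\mid Au=0,\ \gamma u=0\}$, and let $\mu(A)$ be the closure in $L$ of $\gamma(\ker A|_{H^m})$. It is the range of the Calder\'on projection. Continuity, differentiability and analyticity of curves $\{A_s\}$ will refer to the norm
\begin{equation}\label{e:norm}
\tn{A}=\begin{cases}
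\norm{A}_{H^1\to X}, & m=1,\\
\norm{A}_{H^m\to X}+\norm{J(A)}_{H^\sigma_\Si\to H^\sigma_\Si}, & m\ge2,
\end{cases}
\end{equation}
where $\sigma>0$ is fixed and may be arbitrarily small. We abbreviate $Z_s=Z(A_s)$, $\mu_s=\mu(A_s)$, and so on.

There are three obstacles.
\begin{enumerate}
\item[(i)] The curve $\{\mu_s\}$ may be discontinuous, so that it has no Maslov index.
\item[(ii)] Where it is continuous, \eqref{e:classical} may be false.
\item[(iii)] For $m=1$ the norm \eqref{e:norm} controls $J$ only in the supremum norm. Hence it does not control $J$ on the spaces $H^{\pm1/2}_\Si$, between which one wants to interpolate.
\end{enumerate}
We shall therefore work with the larger object
\[
\Gg(A)=\text{closure of }\{(u,Au,\gamma u)\mid u\in H^m\}\text{ in }X\oplus X\oplus L .
\]
For a closed subspace $\la\subset L$, let $A_\la$ be the operator in $X$ with graph
\begin{equation}\label{e:realization}
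\{(u,f)\mid (u,f,y)\in\Gg(A)\text{ for some }y\in\la\}.
\end{equation}
If $\la=\ker P$ for a classical pseudo-differential projection $P$ of order $0$ and $(\la,\mu(A))$ is a Fredholm pair, then $A_\la$ has the usual domain $\{u\in H^m\mid P\gamma u=0\}$; see Proposition \ref{p:graph}.

\subsection{Main Results}\label{ss:main}

The first theorem needs no assumption on inner solutions or on tangential symbols.

\begin{theorem}\label{t:cont}
For each $A_0$ as above there is a constant $C$ such that, for all $A$ as above, the gap between $\Gg(A)$ and $\Gg(A_0)$ is at most $C\tn{A-A_0}$.
\end{theorem}

Let $\pi^\pm$ be the positive and negative spectral projections of $iJ$. Put $L^\pm=\ran\pi^\pm$ and $y^\pm=|J|^{1/2}\pi^\pm y$. Each Lagrangian subspace of $(L,\w)$ has the form $\{y\mid y^-=Uy^+\}$ for a unique unitary $U\colon L^+\to L^-$, its \emph{generator}.

The realization $A_{L^+}$ is dissipative: its spectrum is discrete and lies in the closed upper half-plane. For $m=1$ it is given by a local boundary condition. Given a continuous curve $\{A_s\}$, divide $[0,1]$ into intervals on each of which some circle $|\zeta|=r$, $0<r<1$, avoids the spectra of all $A_{s,L_s^+}$. On such an interval put
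\begin{equation}\label{e:theta}
\theta(s)=\frac1\pi\sum_{|\zeta|<r}\arg\zeta .
\end{equation}
The sum runs over the eigenvalues of $A_{s,L_s^+}$ with algebraic multiplicity, $\arg\zeta\in[0,\pi]$, and $\arg0=0$.

A \emph{continuous replacement} of $\{\mu_s\}$ is a continuous curve $\{\nu_s\}$ of Lagrangian subspaces of $(L,\w_s)$ with
\[
\nu_0=\mu_0,\qquad \nu_1=\mu_1,\qquad \sup_s\dim\nu_s/(\nu_s\cap\mu_s)<\infty .
\]
Let $V_s$ and $\wt V_s$ be the generators of $\mu_s$ and $\nu_s$. Let $e^{i\vartheta_j(s)}$, with $\vartheta_j(s)\in[-\pi,\pi)$, be the finitely many eigenvalues $\ne1$ of $\wt V_sV_s^{-1}$. Put
\begin{equation}\label{e:tau}
\tau(s)=\theta(s)+\frac1{2\pi}\sum_j\vartheta_j(s).
\end{equation}
If $e^{2\pi i\tau}$ is continuous on $[s',s'']$, then $\tau$ is the sum of a continuous function and an integer-valued function $N$, which is unique up to a constant. We call $N(s'')-N(s')$ the \emph{jump} of $\tau$ on $[s',s'']$. The sum of the jumps over our subdivision is denoted by $\jump\{\tau\}$.

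\begin{theorem}[General Spectral Flow Formula]\label{t:main}
Let $\{A_s\}$ be a continuous curve. Let $\{\la_s\}$ be a continuous curve of Lagrangian subspaces of $(L,\w_s)$ such that each $(\la_s,\mu_s)$ is a Fredholm pair. Then $\{A_{s,\la_s}\}$ is a gap-continuous curve of self-adjoint Fredholm operators.

\noindent{\rm(a)} Continuous replacements of $\{\mu_s\}$ exist. For each of them, $\jump\{\tau\}$ is defined and independent of the subdivision and the radii, and
\begin{equation}\label{e:main}
\SF\{A_{s,\la_s}\}=-\Mas\{\la_s,\nu_s\}-\jump\{\tau\}.
\end{equation}

\noindent{\rm(b)} There is a finite-dimensional $F\subset X$ with $Z_s\cap F^\perp=0$ for all $s$. For each such $F$, with orthogonal projection $P_F$, the spaces
\[
\mu_s^F=\{(P_Fu,f,y)\mid (u,f,y)\in\Gg(A_s),\ f\in F\}
\]
form a continuous curve of Lagrangian subspaces of $F\oplus F\oplus L$ for the form \eqref{e:Omega} below, and
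\[
\SF\{A_{s,\la_s}\}=-\Mas\{F\oplus0\oplus\la_s,\ \mu^F_s\}.
\]
\end{theorem}

Thus the boundary data and the one real function $\theta$ determine the spectral flow for all boundary conditions. These need not be pseudo-differential. In the following cases no replacement has to be chosen.

\begin{corollary}\label{c:cases}
In the situation of Theorem \ref{t:main} the following holds.

\noindent{\rm(a)} If $\{\mu_s\}$ is continuous, then
\[
\SF\{A_{s,\la_s}\}=-\Mas\{\la_s,\mu_s\}-\jump\{\theta\}.
\]
In this case \eqref{e:classical} holds on all subintervals if and only if the functions \eqref{e:theta} are continuous.

\noindent{\rm(b)} If $\dim Z_s$ is constant, then $\{\mu_s\}$ is continuous and \eqref{e:classical} holds.

\noindent{\rm(c)} Let $Z_0=Z_1=0$. Suppose that at each $s$ with $Z_s\ne0$ the curve is differentiable and the form $q_s(z)=\ip{\dot A_sz}{z}$ is non-degenerate on $Z_s$. Then there are finitely many such $s$, the curve $\{\mu_s\}$ is continuous, and
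\[
\SF\{A_{s,\la_s}\}=-\Mas\{\la_s,\mu_s\}+\sum_s\sign q_s .
\]

\noindent{\rm(d)} Let $\{A_s\}$ be real-analytic. Outside a finite set $\mathcal E$, the dimension of $Z_s$ is minimal and $\mu_s$ agrees with a continuous curve $\bar\mu_s$. If $0,1\notin\mathcal E$, then
\[
\SF\{A_{s,\la_s}\}=-\Mas\{\la_s,\bar\mu_s\}+\sum_{s\in\mathcal E}\bigl(\theta(s-0)-\theta(s+0)\bigr).
\]
\end{corollary}

Part (b) with $m=1$ contains \cite[Theorem 0.1]{BZ04}, under the continuity hypothesis stated there.

Next let $M=M_1\cup_\Si M_2$ be a closed partitioned manifold. We use the trace and the Green form of $M_1$, and take traces from $M_2$ with the same normal direction.

\begin{theorem}\label{t:split}
Let $\{A_s\}$ be a curve of formally self-adjoint elliptic operators on $M$ whose restrictions to $M_1$ and $M_2$ are continuous. Let $\{\nu_{j,s}\}$ be continuous replacements of the Cauchy data spaces of $M_j$, with functions $\tau_j$. Then
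\[
\SF\{A_s\}=-\Mas\{\nu_{2,s},\nu_{1,s}\}-\jump\{\tau_1\}-\jump\{\tau_2\}.
\]
\end{theorem}

Finally, obstacles (i) and (ii) do occur for differential operators.

\begin{theorem}\label{t:examples}
Let $M$ be connected, with $\Si\ne\emptyset$ and $\dim M\ge3$. There are a first order operator $A_0$ as above which is of Dirac type outside an interior ball, a Hermitian bundle map $K$, a well-posed self-adjoint pseudo-differential boundary condition $\la$, and an integer $k\ge1$, such that the plane $\{A_0+x_1+x_2K\mid x\in\R^2\}$ contains
\begin{enumerate}
\item[(a)] a segment with continuous Cauchy data spaces, $\SF=k$ and $\Mas=0$;
\item[(b)] a loop with continuous Cauchy data spaces, $\SF=0$ and $\Mas=k$;
\item[(c)] a $C^\infty$ curve on $[0,1]$ whose Cauchy data spaces are continuous on $[0,1)$, and whose Maslov index over $[0,s]$ is unbounded as $s\to1$.
\end{enumerate}
\end{theorem}

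These curves satisfy all hypotheses of \cite[Theorem 0.1]{BZ04} except weak inner UCP.

\begin{rem}\label{r:norm}
(a) In \eqref{e:norm}, $H^1$ cannot be replaced by $H^1_0$. On $[0,1]$ take a smooth real $v$ with $|v(t)|\le\e/t$ and $\int v=1$. By Hardy's inequality, $v$ has norm $O(\e)$ from $H^1_0$ to $L^2$. Yet adding $v$ to $-i\,d/dt$ multiplies the generator of the Cauchy data space by $e^{-i}$.

(b) For $m\ge2$ some condition on $J$ is needed. The operator $-\partial_x^2-v(x)\partial_t^2$ on $S^1\times[0,1]$ depends continuously on $v>0$ in the supremum norm, as an operator from $H^2$ to $L^2$. Its Green form is continuous on $L$ only if $v$ varies continuously as a multiplier of $H^{1/2}(S^1)$. So the condition with $\sigma=0$ is needed even to define the Maslov index. We reach $\sigma=0$ for $m=1$, where that condition is automatic, but not for $m\ge2$.
\end{rem}

\subsection{Plan of the Paper}

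Section \ref{s:unitary} treats symplectic reduction of unitary operators without a transversality assumption. In Section \ref{s:abstract} we prove Theorem \ref{t:main} for abstract curves of Lagrangian graphs. In Section \ref{s:geometric} we verify the abstract assumptions for elliptic operators and prove the results above. The Appendix contains the factorization which overcomes obstacle (iii).

\section{Symplectic Reduction of Unitary Operators}\label{s:unitary}

\subsection{Spectral Flow and Maslov Index}

Let $\{W_s\}$ be a norm-continuous curve of unitary operators such that each $I-W_s$ is Fredholm. On a short interval $[s',s'']$ choose $\delta\in(0,\pi)$ so that $e^{-i\delta}$ is never in the spectrum, and so that the spectrum of $W_s$ on the arc $\{e^{i\vartheta}\mid-\delta<\vartheta<0\}$ has finite total multiplicity $N(s)$. The spectral flow $\SF\{W_s\}$ is the sum of the numbers $N(s')-N(s'')$ over a subdivision.

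We use its standard properties \cite{Ph96,BLP05}. It is additive under catenation and direct sums. It is invariant under unitary conjugation and under homotopies with fixed ends. It vanishes if $\dim\ker(I-W_s)$ is constant. For a gap-continuous curve of self-adjoint Fredholm operators,
\[
\SF\{T_s\}=\SF\{(I+iT_s)(I-iT_s)^{-1}\},
\]
where the eigenvalue $0$ counts as non-negative.

Let $J_s$ be a norm-continuous curve of invertible skew-adjoint operators on a Hilbert space $L$, and let $\w_s=-\ip{J_s\,\cdot}{\cdot}$. We define $L_s^\pm$, $y^\pm$ and generators as in the Introduction, so that
\[
-i\w_s(y,y)=\norm{y^+}^2-\norm{y^-}^2 .
\]
We identify the spaces $L^\pm_s$ with fixed spaces $L^\pm$ by continuous unitaries. Locally these can be chosen to depend analytically on $J_s$ \cite[Sections I.4.6 and I.6.8]{Ka76}. A curve of Lagrangian subspaces is gap-continuous if and only if its generators are norm-continuous. Two Lagrangian subspaces with generators $U,V$ form a Fredholm pair if and only if $I-UV^{-1}$ is Fredholm, and their intersection is isomorphic to $\ker(I-UV^{-1})$ \cite[Section 1.1]{BZ04}.

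\begin{definition}
For a continuous curve of Fredholm pairs $(\la_s,\nu_s)$ of Lagrangian subspaces with generators $U_s,\wt V_s$, put
\[
\Mas\{\la_s,\nu_s\}=-\SF\{U_s\wt V_s^{-1}\}.
\]
\end{definition}

Sign conventions vary in the literature. Ours is the one for which \eqref{e:classical} has its customary minus sign.

\subsection{Reduction without Transversality}

Let
\[
W=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\colon X\oplus Y\longrightarrow X\oplus Y'
\]
be a unitary operator between Hilbert spaces. We call $a$ its \emph{corner} on $X$. The operator $R_X(W)$ below is a boundary value of the classical transfer function of $W$. It expresses symplectic reduction in terms of generators.

\begin{lemma}\label{l:reduction}
{\rm(a)} If $\ran(I-a)+\ran b$ has finite codimension in $X$, then $I-a$ is Fredholm. If this space equals $X$, then $I-a$ is invertible.

\noindent{\rm(b)} Let $I-a$ be Fredholm, with kernel $Z$. Then $W=I_Z\oplus W'$, and $I-a$ is invertible on $Z^\perp$. The rule
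\begin{equation}\label{e:rule}
R_X(W)y=y'\iff W(x,y)=(x,y')\text{ for some }x\in X
\end{equation}
defines a unitary operator $Y\to Y'$, namely
\begin{equation}\label{e:schur}
R_X(W)=d+c\,(I-a+P_Z)^{-1}b .
\end{equation}
For unitary $U$ we have $R_X((I\oplus U)W)=UR_X(W)$. For finite-dimensional $F\subset X$ we have $R_X(W)=R_F(R_{F^\perp}(W))$.

\noindent{\rm(c)} If in addition $Y=Y'$, then $I-W$ is Fredholm if and only if $I-R_X(W)$ is, and
\[
\dim\ker(I-W)=\dim Z+\dim\ker(I-R_X(W)).
\]
\end{lemma}

\begin{proof}
\emph{a}. By hypothesis, $x\mapsto((I-a^*)x,b^*x)$ is bounded below on a closed subspace of finite codimension, respectively on $X$. Since
\[
\norm{b^*x}^2=\norm{x}^2-\norm{a^*x}^2\le2\norm{x}\,\norm{(I-a^*)x},
\]
the same is true of $I-a^*$. This semi-Fredholm operator is the limit of the invertible operators $I-ta^*$ as $t\uparrow1$. So it has index $0$.

\emph{b}. If $ax=x$, then $cx=0$ because $W$ is isometric. Hence $W$ is the identity on $Z$, and it splits because it is unitary. The operator $I-a$ has index $0$ by the argument just given, so it is invertible on $Z^\perp$. Solving $ax+by=x$ gives \eqref{e:schur}. By \eqref{e:rule}, $R_X(W)$ is isometric and has the inverse $R_X(W^{-1})$. The last two identities also follow from \eqref{e:rule}.

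\emph{c}. The operator $I-R_X(W)$ is the Schur complement of the invertible corner of $I-W'$.
\end{proof}

When $\dim Z$ varies, $R_X(W)$ need not depend continuously on $W$. The next proposition allows for this. Its proof uses the rotation homotopy familiar from $K$-theory.

\begin{proposition}\label{p:rotation}
Let $\{W_s\}$ be a continuous curve of unitaries on $X\oplus Y$ such that all $I-W_s$ and $I-a_s$ are Fredholm. Let $\{\Theta_s\}$ be a continuous curve of unitaries on $Y$ such that $\Theta_s-R_X(W_s)$ is compact for all $s$ and zero for $s=0,1$. Then
\[
\SF\{W_s\}=\SF\{\Theta_s\}+\SF\{(I\oplus-\Theta_s^{-1})W_s\}.
\]
In particular, if all $I-a_s$ are invertible, then $\{R_X(W_s)\}$ is continuous and
\begin{equation}\label{e:clean}
\SF\{W_s\}=\SF\{R_X(W_s)\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $O_t$ be the rotation of $Y\oplus Y$ through the angle $t\in[0,\pi/2]$, and put $\Theta_{s,t}=O_t(\Theta_s\oplus-I)O_t^{-1}$. On $X\oplus Y\oplus Y$ consider
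\[
W_{s,t}=(I_X\oplus\Theta_{s,t})\circ\Bigl(\bigl((I_X\oplus\Theta_s^{-1})W_s\bigr)\oplus I_Y\Bigr).
\]
Its corner on $X$ is $a_s$, and
\[
R_X(W_{s,t})=\Theta_{s,t}\circ\bigl(\Theta_s^{-1}R_X(W_s)\oplus I_Y\bigr).
\]
This is a compact perturbation of $\Theta_{s,t}$, and it equals $\Theta_{s,t}$ for $s=0,1$. By Lemma \ref{l:reduction}c, $I-\Theta_s$ is Fredholm, and hence so is $I-W_{s,t}$. By the same lemma, for $s=0,1$ the dimension of $\ker(I-W_{s,t})$ does not depend on $t$. Therefore the curves
\[
W_{s,0}=W_s\oplus-I\quad\text{and}\quad W_{s,\pi/2}=\bigl((I\oplus-\Theta_s^{-1})W_s\bigr)\oplus\Theta_s
\]
have the same spectral flow.

If all $I-a_s$ are invertible, then $\Theta_s=R_X(W_s)$ is continuous by \eqref{e:schur}. The reduction of $(I\oplus-\Theta_s^{-1})W_s$ is $-I$, so this operator never has the eigenvalue $1$.
\end{proof}

\subsection{The Phase of a Contraction}

For $|\alpha|\le1$, $\alpha\neq1$, put $\ph(\alpha)=2\arg(1-\alpha)\in(-\pi,\pi)$, and put $\ph(1)=-\pi$. Then
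\begin{equation}\label{e:ph-circle}
\ph(-e^{i\vartheta})=\vartheta\qquad\text{for }-\pi\le\vartheta<\pi .
\end{equation}
If $T$ is a contraction and $I+T$ has finite rank, let $\ph(T)$ be the sum of $\ph(\alpha)$ over the eigenvalues $\alpha\ne-1$ of $T$, with algebraic multiplicity. Part (a) of the next lemma is a form of the usual relation between spectral flow and the trace of the logarithm; compare \cite[Section 6]{KL04}.

\begin{lemma}\label{l:phase}
{\rm(a)} Let $\{W_s\}$ be a continuous curve of unitaries such that $I+W_s$ has bounded finite rank. Then $e^{i\ph(W_s)}$ is continuous, and the jump of $\ph(W_s)/2\pi$ is $-\SF\{W_s\}$.

\noindent{\rm(b)} Let $W$ be unitary on $F\oplus Y$ with corner $a$ on $F$. Let $\dim F$ and the rank of $I+W$ be finite. Then
\[
\ph(W)=\ph(a)+\ph(R_F(W)).
\]
\end{lemma}

\begin{proof}
\emph{a}. Let $\delta$ and $N(s)$ be as in the definition of the spectral flow. Then $\ph(W_s)-2\pi N(s)$ is the sum of the numbers $\vartheta-\pi$ over the eigenvalues $e^{i\vartheta}$, where $-\delta<\vartheta<2\pi-\delta$. This sum is continuous in $s$.

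\emph{b}. On the orthogonal complement of $F+\ran(I+W)$ we have $W=-I$. So we may assume that $Y$ is finite-dimensional. The summand $I_Z$ contributes $-\pi\dim Z$ to both sides, so we may also assume that $I-a$ is invertible.

Suppose first that $I-W$ is invertible. For $0\le t\le1$ put $T_t=td+t^2c(I-ta)^{-1}b$. With $x=t(I-ta)^{-1}by$ we have $tW(x,y)=(x,T_ty)$, so $T_t$ is a contraction. Moreover,
\[
0\ne\det(I-tW)=\det(I-ta)\det(I-T_t).
\]
On the set of contractions without the eigenvalue $1$, the function $\frac12\ph(T)$ is a continuous argument of $\det(I-T)$. Hence $\ph(tW)-\ph(ta)-\ph(T_t)$ is constant. It vanishes at $t=0$, and $T_1=R_F(W)$.

In general, apply this to $(I\oplus e^{i\e})W$, whose reduction is $e^{i\e}R_F(W)$, for small $\e>0$. An analytic eigenvalue branch $e^{i\vartheta(\e)}$ of this operator, with unit eigenvector $(x,y)$, satisfies $\vartheta'=\norm{y}^2\ge0$. By \eqref{e:ph-circle}, $\ph(e^{i\vartheta})$ is right-continuous in $\vartheta$. So we may let $\e\downarrow0$.
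\end{proof}

\section{Symplectic Analysis in the Presence of Inner Solutions}\label{s:abstract}

\subsection{General Assumptions}

Let $X$ and $L$ be Hilbert spaces, and let $\w_s$ be as in Section \ref{s:unitary}. We give $X\oplus X\oplus L$ the symplectic forms
\begin{equation}\label{e:Omega}
\Omega_s\bigl((u,f,y),(u',f',y')\bigr)=\w_s(y,y')-\ip{f}{u'}+\ip{u}{f'} .
\end{equation}

\begin{asss}\label{a:abstract}
We are given a gap-continuous curve $\{\Gg_s\}$ of Lagrangian subspaces for $\Omega_s$, with two properties.

\noindent(a) If $(0,f,y)\in\Gg_s$, then $f=0$ and $y=0$.

\noindent(b) The second components $f$ of the elements of $\Gg_s$ form a subspace of finite codimension in $X$.
\end{asss}

Such Lagrangian subspaces are a variant of the boundary relations of \cite{DHMS}. We put
\[
Z_s=\{u\mid(u,0,0)\in\Gg_s\},\qquad
\mu_s=\{y\mid(u,0,y)\in\Gg_s\text{ for some }u\},
\]
and we define $A_{s,\la}$ by \eqref{e:realization} with $\Gg_s$ in place of $\Gg(A)$. It is an operator by (a).

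For $\xi=(u,f,y)$ let $p^\pm=(u\pm if)/\sqrt2$. Then
\begin{equation}\label{e:energy}
-i\Omega_s(\xi,\xi)=\norm{p^+}^2+\norm{y^+}^2-\norm{p^-}^2-\norm{y^-}^2 .
\end{equation}
Thus $\Gg_s$ is the graph of a unitary operator
\[
S_s\colon X\oplus L^-\longrightarrow X\oplus L^+,\qquad (p^-,y^-)\longmapsto(p^+,y^+),
\]
which is continuous in $s$. Let $a_s$ be its corner on $X$. Setting $y^-=0$, we see that
\begin{equation}\label{e:dissipative}
a_s=(I+iA_{s,L_s^+})(I-iA_{s,L_s^+})^{-1}.
\end{equation}

\subsection{Cauchy Data Spaces and Realizations as Reductions}

\begin{proposition}\label{p:two}
{\rm(a)} The operator $I-a_s$ is Fredholm with kernel $Z_s$. The space $\mu_s$ is Lagrangian, and its generator $V_s$ satisfies $V_s^{-1}=R_X(S_s)$.

\noindent{\rm(b)} Let $\{\la_s\}$ be a continuous curve of Lagrangian subspaces with generators $U_s$, such that each $(\la_s,\mu_s)$ is a Fredholm pair. Put $W_s=(I\oplus U_s)S_s$. Then $I-W_s$ is Fredholm, $\{A_{s,\la_s}\}$ is a gap-continuous curve of self-adjoint Fredholm operators, and
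\[
\SF\{A_{s,\la_s}\}=\SF\{W_s\}.
\]
\end{proposition}

\begin{proof}
\emph{a}. For $S_s$, the space in Lemma \ref{l:reduction}a consists of the vectors $p^--p^+=-i\sqrt2f$. So $I-a_s$ is Fredholm by Assumption \ref{a:abstract}b. The equation $p^+=p^-$ means $f=0$. With \eqref{e:energy} and \eqref{e:rule} this gives the other assertions.

\emph{b}. We have $R_X(W_s)=U_sV_s^{-1}$, so $I-W_s$ is Fredholm by Lemma \ref{l:reduction}c.

We now reduce along $L^-$ instead of $X$. Let $Y_s\subset L$ be the space of third components of $\Gg_s$. If $y$ is $\w_s$-orthogonal to $Y_s$, then $(0,0,y)\in\Gg_s$, so $y=0$. Hence $Y_s$ is dense. The space $Y_s+\la_s$ contains the closed subspace $\mu_s+\la_s$ of finite codimension, so $Y_s+\la_s=L$. The map $y\mapsto y^--U_sy^+$ sends $L$ onto $L^-$ and has kernel $\la_s$. Therefore it sends $Y_s$ onto $L^-$. By Lemma \ref{l:reduction}a, the identity minus the corner of $W_s$ on $L^-$ is invertible.

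So $R_{L^-}(W_s)$ is a continuous curve of unitaries on $X$, and $I-R_{L^-}(W_s)$ is Fredholm. By \eqref{e:rule},
\[
R_{L^-}(W_s)=(I+iA_{s,\la_s})(I-iA_{s,\la_s})^{-1}.
\]
The assertions now follow from \eqref{e:clean}.
\end{proof}

By Lemma \ref{l:reduction}b and \eqref{e:dissipative}, $0$ is at most an isolated point of the spectrum of $A_{s,L_s^+}$, of finite algebraic multiplicity. So $\theta$ and $\tau$ can be defined by \eqref{e:theta} and \eqref{e:tau}, using circles which enclose finite total multiplicity.

\subsection{Proof of the Abstract Spectral Flow Formula}

\begin{theorem}\label{t:abstract}
Under Assumptions \ref{a:abstract}, and for $\{\la_s\}$ as in Proposition \ref{p:two}b, all conclusions of Theorem \ref{t:main} hold with $\Gg_s$ in place of $\Gg(A_s)$. Moreover, on every subinterval,
\begin{equation}\label{e:inner}
\jump\{\tau\}=-\SF\{(I\oplus-\wt V_s)S_s\}.
\end{equation}
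\end{theorem}

\begin{proof}
\emph{Step 1: part} (b). The compression of $I-a_s$ to $Z_{s_0}^\perp$ is invertible at $s_0$, and hence nearby. So $Z_s\cap Z_{s_0}^\perp=0$ for $s$ near $s_0$. By compactness, a finite sum of spaces $Z_{s_0}$ can serve as $F$.

For any $F$ as in the statement, the compression of $I-a_s$ to $F^\perp$ is Fredholm. By Lemma \ref{l:reduction}b, its kernel consists of vectors fixed by $S_s$, so it lies in $Z_s\cap F^\perp=0$. Thus the compression is invertible, and $S^F_s=R_{F^\perp}(S_s)$ is continuous. The $F^\perp$-components of $p^+$ and $p^-$ agree exactly when $f\in F$. Hence $S_s^F$ is the inverse of the generator of $\mu_s^F$. The generator of $F\oplus0\oplus\la_s$ is $I\oplus U_s$. By \eqref{e:clean},
\[
\SF\{W_s\}=\SF\{(I\oplus U_s)S_s^F\}=-\Mas\{F\oplus0\oplus\la_s,\mu_s^F\}.
\]

\emph{Step 2: replacements exist.} Let $d_s\colon L^-\to L^+$ be the lower right block of $S^F_s$. It is continuous. Since $V_s^{-1}=R_F(S_s^F)$, the rank of $d_s-V_s^{-1}$ is at most $\dim F$. For $s$ near $s_0$, the operator $D_s=d_s-d_{s_0}+V_{s_0}^{-1}$ is invertible and differs from the unitary $V_s^{-1}$ by an operator of rank at most $2\dim F$. So $D_s^*D_s-I$ has bounded rank, and the continuous unitary $D_s|D_s|^{-1}$ differs from $V_s^{-1}$ by bounded rank.

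Take a subdivision such that each of its intervals carries such a curve. Multiply that curve by $e^{ih_s}$, where $h_s$ is self-adjoint, of finite rank and affine in $s$, so that it equals $V_s^{-1}$ at both ends of the interval. The pieces join to form $\wt V_s^{-1}$ for a continuous replacement.

\emph{Step 3: separating the boundary condition.} For any continuous replacement, Proposition \ref{p:rotation} applies to $W_s$ and $\Theta_s=U_s\wt V_s^{-1}$. The factor $U_s$ cancels in the last term, and we obtain
\[
\SF\{A_{s,\la_s}\}=-\Mas\{\la_s,\nu_s\}+\SF\{W'_s\},\qquad W'_s=(I\oplus-\wt V_s)S_s .
\]
It remains to prove \eqref{e:inner} on an interval with a fixed circle $|\zeta|=r$.

\emph{Step 4: the last term.} Let $F_s$ be the spectral subspace of $a_s$ for the eigenvalues
\[
\alpha=\frac{1+i\zeta}{1-i\zeta},\qquad|\zeta|<r .
\]
It is finite-dimensional and continuous in $s$. After a continuous unitary conjugation we may regard it as fixed. Since $F_s$ is invariant, $a_s$ is triangular with respect to $F_s\oplus F_s^\perp$. Its compression to $F_s^\perp\cong X/F_s$ carries the rest of the spectrum, which does not contain $1$. By \eqref{e:clean}, the curve $W''_s=R_{F_s^\perp}(W'_s)$ on $F_s\oplus L^-$ has the same spectral flow as $W'_s$.

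By triangularity and \eqref{e:schur}, the corner of $W''_s$ on $F_s$ is $a_s|_{F_s}$. Its reduction is $R_{F_s}(W''_s)=-\wt V_sV_s^{-1}$. In particular, $I+W_s''$ has bounded rank. Lemma \ref{l:phase}b and \eqref{e:ph-circle} give
\[
\ph(W''_s)=\ph(a_s|_{F_s})+\sum_j\vartheta_j(s).
\]
From $1-\alpha=-2i\zeta/(1-i\zeta)$ we get, also for $\zeta=0$,
\[
\ph(\alpha)=2\arg\zeta-\pi-2\arg(1-i\zeta),\qquad |\arg(1-i\zeta)|<\pi/2 .
\]
The last two terms, summed over the eigenvalues, are continuous in $s$. So $\ph(W''_s)/2\pi-\tau(s)$ is continuous. By Lemma \ref{l:phase}a, $e^{2\pi i\tau}$ is continuous and \eqref{e:inner} holds. The right side of \eqref{e:inner} involves neither a subdivision nor radii.
\end{proof}

\begin{rem}
Let $\{T_s\}$ be any gap-continuous curve of closed, densely defined, symmetric operators with closed range and finite-dimensional kernel. The orthogonal complement of the graph of $T_s$ in the graph of $T_s^*$ varies continuously. Identify it with a fixed space $L$, let $\gamma_s$ be the projection onto it, and let $\w_s$ be Green's form. Then $\Gg_s=\{(u,T_s^*u,\gamma_su)\mid u\in\dom T_s^*\}$ satisfies Assumptions \ref{a:abstract}. So, for curves, Theorem \ref{t:abstract} also removes the hypothesis on $\ker T_s$ from the abstract formulae of \cite{BF98,Pr24,HPW26}.
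\end{rem}

\section{Curves of Elliptic Boundary Problems}\label{s:geometric}

\subsection{The Graph of a Single Operator}

We return to the setting of Section \ref{ss:setting}. We use the following known facts, none of which requires unique continuation; see \cite{Se66,Fr05,BDZZ}, and \cite{BLZ09} for $m=1$.
\begin{enumerate}
\item[(E1)] The trace $\gamma\colon H^m\to H_\Si^{m/2}$ is surjective, with kernel $H^m_0$.
\item[(E2)] The space $Z(A)$ is finite-dimensional and consists of smooth sections, and $A(H^m)=Z(A)^\perp$.
\item[(E3)] There is a classical pseudo-differential projection $Q$ of order $0$ with $Q(H^{m/2}_\Si)=\gamma(\ker A|_{H^m})$. It may be chosen orthogonal in $L$. The space $Q(L)=\mu(A)$ is Lagrangian.
\end{enumerate}

Let $P$ be a classical pseudo-differential projection of order $0$ such that $(\ker P,\mu(A))$ is a Fredholm pair in $L$. Then $P^*P+(I-Q)^*(I-Q)$ is Fredholm on $L$, and hence elliptic. It follows that
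\begin{equation}\label{e:regularity}
y\in\mu(A),\ Py\in H^{m/2}_\Si\quad\Longrightarrow\quad y\in H^{m/2}_\Si .
\end{equation}
Put $\Xx^t=X\oplus X\oplus H^t_\Si$ and
\[
g_Au=(u,Au,\gamma u),\qquad \rho^\pm(u,f,y)=(u\pm if,\pi^\pm y).
\]

\begin{proposition}\label{p:graph}
{\rm(a)} The maps $\rho^\pm g_A\colon H^m\to X\oplus\pi^\pm H^{m/2}_\Si$ are isomorphisms.

\noindent{\rm(b)} The space $\Gg(A)$ is Lagrangian and has properties {\rm(a)} and {\rm(b)} of Assumptions \ref{a:abstract}. The associated spaces $Z$ and $\mu$ are $Z(A)$ and $\mu(A)$.

\noindent{\rm(c)} For $P$ as above, $\dom A_{\ker P}=\{u\in H^m\mid P\gamma u=0\}$.
\end{proposition}

\begin{proof}
\emph{a}. The Riesz projections $\pi^\pm$ of $iJ$ are classical pseudo-differential operators of order $0$. They map the Lagrangian subspace $\mu(A)$ bijectively onto $L^\pm$. By \eqref{e:regularity} and (E3), $\pi^\pm\gamma$ maps $\ker A|_{H^m}$ onto $\pi^\pm H_\Si^{m/2}$, with kernel $Z(A)$. By (E2), $(\pm iA,\pi^\pm\gamma)$ is therefore Fredholm of index $0$. So is its compact perturbation $\rho^\pm g_A$. By Green's formula $\Gg(A)$ is isotropic, so $\rho^\pm$ is injective on $\Gg(A)$ by \eqref{e:energy}. This proves (a).

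\emph{b}. By (a) and \eqref{e:energy}, $g_A(H^m)$ is the graph of an isometry with dense domain and dense range. Its closure is the graph of a unitary operator, and so it is Lagrangian. If $(0,f,y)\in\Gg(A)$, then $\w(y,\gamma v)=\ip{f}{v}$ for all $v\in H^m$. By (E1) we get $f=0$ and then $y=0$. The second components of $\Gg(A)$ form $Z(A)^\perp$ by (E2).

By (a) and the injectivity of $\rho^+$ on $\Gg(A)$,
\begin{equation}\label{e:core}
\Gg(A)\cap\Xx^{m/2}=g_A(H^m).
\end{equation}
This identifies $Z$. Next let $(u,0,y)=\lim g_Au_n$. Since $A(H^m)$ is closed, there are $v_n\to0$ in $H^m$ with $Av_n=Au_n$. Hence $y=\lim\gamma(u_n-v_n)\in\mu(A)$. So $\mu\subset\mu(A)$. Both spaces are Lagrangian, so they are equal.

\emph{c}. Let $(u,f,y)\in\Gg(A)$ and $Py=0$. Write $f=Av$ with $v\in H^m$. Then $y-\gamma v\in\mu(A)$, so $y\in H_\Si^{m/2}$ by \eqref{e:regularity}. Now use \eqref{e:core}.
\end{proof}

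Taking $P=\pi^-$, we see that $A_{L^+}$ has compact resolvent.

\subsection{Proof of Theorem \ref{t:cont}}\label{ss:cont}

The plan of arguing by duality and interpolation is taken from \cite{BDZZ}. To carry it out under our hypothesis, we first make the Green form constant.

\begin{proof}[Proof of Theorem \ref{t:cont}]
Since the gap is at most $1$, we may assume that $\e=\tn{A-A_0}$ is small. In this proof $J_0,\w_0,\Omega_0$ and $\rho^\pm$ belong to $A_0$, and constants may depend on $A_0$. The form $\w_0$ is a perfect pairing of $H^{-t}_\Si$ with $H^t_\Si$. Put $B=J_0^{-1}J$, so that $\w(y,y')=\w_0(By,y')$.

For $m=1$, applying $A-A_0$ to rapidly oscillating sections bounds its principal symbol. This gives $\norm{B-I}_{L^\infty}=O(\e)$. For $m\ge2$, skew-adjointness and interpolation give $B-I=O(\e)$ on $H_\Si^{-\sigma}$ and on $L$. In both cases Lemma \ref{l:factor} provides an operator $G$ with
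\[
G-I=O(\e)\text{ on }L\text{ and on }H^{m/2}_\Si,\qquad BG-I=O(\e)\text{ on }H_\Si^{-m/2}.
\]
Let $G'$ be the inverse of the $\w_0$-adjoint of $BG$. Then $G'-I=O(\e)$ on $H^{m/2}_\Si$. We extend $G$ and $G'$ by the identity on $X\oplus X$ and obtain
\begin{equation}\label{e:darboux}
\Omega(G\xi,G'\eta)=\Omega_0(\xi,\eta)\qquad\text{for }\xi,\eta\in\Xx^{m/2}.
\end{equation}

The maps $h=G^{-1}g_A$ and $h'=G'^{-1}g_A$ from $H^m$ to $\Xx^{m/2}$ differ from $g_{A_0}$ by $O(\e)$. By Proposition \ref{p:graph}a we can define projections of $\Xx^{m/2}$ by
\[
\Pi=h(\rho^+h)^{-1}\rho^+,\qquad \Pi'=h'(\rho^-h')^{-1}\rho^- .
\]
They differ by $O(\e)$ from the projections $\Pi_0,\Pi_0'$ obtained for $A=A_0$. Their ranges are $\Omega_0$-orthogonal to each other, by \eqref{e:darboux} and Green's formula for $A$. Their kernels $\ker\rho^+$ and $\ker\rho^-$ are also $\Omega_0$-orthogonal to each other. Hence
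\begin{equation}\label{e:dual}
\Omega_0(\Pi\xi,\eta)=\Omega_0(\Pi\xi,(I-\Pi')\eta)=\Omega_0(\xi,(I-\Pi')\eta).
\end{equation}
By duality, $\Pi$ and $\Pi_0$ extend to $\Xx^{-m/2}$, and $\Pi-\Pi_0=O(\e)$ there. By interpolation the same holds on $\Xx^0$.

Thus $\Pp(A)=G\Pi G^{-1}$ is a bounded projection of $\Xx^0$, and $\Pp(A)-\Pi_0=O(\e)$. It maps the dense subspace $\Xx^{m/2}$ onto $g_A(H^m)$, so its range is $\Gg(A)$. The gap between the ranges of two projections is at most the norm of their difference.
\end{proof}

\begin{lemma}\label{l:smoothness}
If $\{A_s\}$ is differentiable at $s_0$, then $S_s-S_{s_0}=O(|s-s_0|)$. If $\{A_s\}$ is real-analytic, then so is $\{S_s\}$. Here $L_s^\pm$ is trivialized near $s_0$ analytically in $J_s$.
\end{lemma}

\begin{proof}
Apply the preceding construction with base point $A_{s_0}$. The coordinate maps $\kappa_s^\pm(u,f,y)=(p^\pm,y^\pm)$ depend analytically on $J_s$, and
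\[
S_s=\kappa_s^+\Pp(A_s)\bigl(\kappa_s^-\Pp(A_s)|_{\Gg(A_{s_0})}\bigr)^{-1}.
\]
This proves the first assertion. For an analytic curve, $G,G',\Pi,\Pi'$ are analytic on $\Xx^{m/2}$, and $G$ is analytic on $\Xx^0$, by the last statement of Lemma \ref{l:factor}. By \eqref{e:dual}, the Taylor coefficients of $\Pi$ grow at most geometrically on $\Xx^{-m/2}$ as well. By interpolation they do so on $\Xx^0$. Hence $\Pp(A_s)$ is analytic.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}, Corollary \ref{c:cases} and Theorem \ref{t:split}}

\begin{proof}[Proof of Theorem \ref{t:main}]
We saw in Section \ref{ss:cont} that $J_s$ is continuous on $L$. By Theorem \ref{t:cont} and Proposition \ref{p:graph}, the curve $\{\Gg(A_s)\}$ satisfies Assumptions \ref{a:abstract}. Now apply Theorem \ref{t:abstract}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cases}]
\emph{a}. Take $\nu_s=\mu_s$, so that $\tau=\theta$. The jump of $\theta$ vanishes on all subintervals exactly when $\theta$ is continuous.

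\emph{b}. The projections $P_{Z_s}$ are continuous, so $V_s$ is continuous by \eqref{e:schur}. By Lemma \ref{l:reduction}c, the eigenvalue $1$ of $(I\oplus-V_s)S_s$ has the constant multiplicity $\dim Z_s$. So \eqref{e:inner} vanishes.

\emph{c}. Let $Z=Z_{s_0}\ne0$, $t=s-s_0$, and $q=P_Z\dot A_{s_0}|_Z$. By Lemmas \ref{l:reduction}b and \ref{l:smoothness}, the blocks of $S_s$ between $Z$ and its orthogonal complement are $O(t)$.

For $z\in Z$ put $u=\frac12(I+a_s)z=z+O(t)$. By \eqref{e:dissipative}, $(I-a_s)z=-2iA_su$. Every $z'\in Z$ has zero trace, so $\ip{A_su}{z'}=\ip{u}{A_sz'}=t\ip{qz}{z'}+o(t)$. Thus
\begin{equation}\label{e:first-order}
P_Z(I-a_s)|_Z=-2itq+o(t).
\end{equation}
Write $R_{Z^\perp}(S_s)=\left(\begin{smallmatrix}a'_s&b'_s\\ c'_s&d'_s\end{smallmatrix}\right)$, which is continuous near $s_0$. Then $b'_s$ and $c'_s$ are $O(t)$, and $I-a'_s=-2itq+o(t)$. For small $t\ne0$ the last operator has an inverse of norm $O(1/|t|)$. Hence $Z_s=0$ for such $t$, and
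\[
V_s^{-1}=d'_s+O(t)\longrightarrow d'_{s_0}=V_{s_0}^{-1}.
\]
So the closed set $\{s\mid Z_s\ne0\}$ is finite, and $\{\mu_s\}$ is continuous.

The spectral subspace of $a_s$ for the eigenvalues near $1$ is the graph of a map $Z\to Z^\perp$ of norm $O(t)$. On it, $I-a_s$ is similar to the operator \eqref{e:first-order} up to $O(t^2)$. So the small eigenvalues of $A_{s,L_s^+}$ are $\zeta_j=tq_j+o(t)$, where the $q_j$ are the eigenvalues of $q$. For a small radius $r$ it follows that $\theta(s_0-0)$ is the number of positive $q_j$, and $\theta(s_0+0)$ is the number of negative $q_j$. By (b) there are no jumps where $Z_s=0$. Hence $\jump\{\theta\}=-\sum_s\sign q_s$.

\emph{d}. By Lemma \ref{l:smoothness}, $(I-a_s)^*(I-a_s)$ is an analytic curve of self-adjoint Fredholm operators. By Rellich's theorem \cite[Section VII.3]{Ka76}, $\dim Z_s$ is minimal outside a finite set $\mathcal E$, and $P_{Z_s}$ extends analytically from the complement of $\mathcal E$. By \eqref{e:schur} and the analytic Fredholm theorem, $V_s^{-1}$ agrees outside $\mathcal E$ with a function which has at most poles at $\mathcal E$. It is unitary for real $s$, so there are no poles. This defines $\bar\mu_s$, which is a continuous replacement if $0,1\notin\mathcal E$. Outside $\mathcal E$ we have $\tau=\theta$, and there are no jumps by (b). Now use \eqref{e:main}.
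\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
As in \cite{KL04,BZ04}, we pass to $M_1\sqcup M_2$. Its boundary space is $(L,\w_s)\oplus(L,-\w_s)$, and we impose the diagonal $\Delta$ as boundary condition. The principal symbols of the two Calder\'on projections have complementary ranges \cite{Se66}. So $(\mu_{1,s},\mu_{2,s})$ is a Fredholm pair, and hence so is $(\Delta,\mu_{1,s}\oplus\mu_{2,s})$. The realization defined by $\Delta$ is self-adjoint and extends the self-adjoint operator $A_s$ on $H^m(M;E)$. So the two coincide.

Apply \eqref{e:main} with $\nu_s=\nu_{1,s}\oplus\nu_{2,s}$, for which $\tau=\tau_1+\tau_2$. Let $\wt V_{j,s}$ be the generators of $\nu_{j,s}$ in $(L,\w_s)$. The unitary operator which defines $\Mas\{\Delta,\nu_s\}$ is
\[
\begin{pmatrix}0&\wt V_{2,s}\\ \wt V_{1,s}^{-1}&0\end{pmatrix}\quad\text{on }L^-\oplus L^+ .
\]
Its reduction along $L^+$ is $\wt V_{2,s}\wt V_{1,s}^{-1}$. By \eqref{e:clean}, $\Mas\{\Delta,\nu_s\}=\Mas\{\nu_{2,s},\nu_{1,s}\}$.
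\end{proof}

\subsection{Proof of Theorem \ref{t:examples}}

We use the following theorem of A.~Pli\'s \cite{Pl61}; see also \cite[Section 13.6]{Ho83}. There is an elliptic differential operator on $\R^3$ with smooth complex coefficients which annihilates a non-zero smooth function of compact support.

\begin{lemma}\label{l:plis}
If $n=\dim M\ge3$, there is a formally self-adjoint elliptic operator $T$ of first order on $M$ which is of Dirac type outside an interior ball and has $Z(T)\ne0$.
\end{lemma}

\begin{proof}
We first lower the order. Let $P$ be an elliptic system of order $l\ge2$ on $\R^3$ with a non-zero compactly supported solution $u$. After doubling, we may assume that its size is even. Then the Pauli matrices $\sigma_j$ act, and we put $\mathsf D=\sum\sigma_j\partial_j$. Write $P=\sum P_j\partial_j+P_0$, where $P_0,\dots,P_3$ have order at most $l-1$. For the unknowns $(u,\phi,w_1,w_2,w_3)$ consider the square system
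\begin{gather*}
\mathsf D^{l-2}\Bigl(\mathsf Du-\sum\sigma_jw_j\Bigr)=0,\qquad
\mathsf D^{l-2}(\operatorname{curl}w+\operatorname{grad}\phi)=0,\\
\sum P_jw_j+P_0u=0
\end{gather*}
of order $l-1$. Suppose its principal symbol at $\xi\ne0$ annihilates $(u,\phi,w)$. The first equation gives $u=0$. The second gives $\phi=0$ and $w_j=\xi_jv$ for some $v$. The third gives $v=0$, since $P$ is elliptic. So the system is elliptic. It has the solution $(u,0,\operatorname{grad}u)$.

By induction we reach an elliptic system $P$ of first order. Then $T_1=\left(\begin{smallmatrix}0&P^t\\ P&0\end{smallmatrix}\right)$ is formally self-adjoint and elliptic, and it has a non-zero solution with compact support in an open ball $\mathcal B\subset\R^3$.

Let $e_0,\dots,e_{n-3}$ be anticommuting Hermitian involutions. On the product $\mathcal U$ of $\mathcal B$ with the flat torus of dimension $n-3$, with angles $t_j$, put
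\[
T_2=T_1\otimes e_0+i\sum_{j\ge1}\partial_{t_j}\otimes e_j .
\]
This operator is formally self-adjoint and elliptic. It has a compactly supported solution $v\ne0$ which is constant along the torus. Embed $\mathcal U$ as an open subset of an interior coordinate ball of $M$. After conjugating by the square root of the ratio of the volume densities, $T_2$ is formally self-adjoint for the metric of $M$.

Let $\mathcal D=\mathrm d+\mathrm d^*$ act on complex differential forms, and let $\epsilon$ be the parity operator. Trivialize the forms over the ball by an orthonormal frame of homogeneous forms. Choose a real $\chi\in C_c^\infty(\mathcal U)$ equal to $1$ near the support of $v$, and put
\[
T=\chi(T_2\otimes\epsilon)\chi+(1-\chi)(I\otimes\mathcal D)(1-\chi).
\]
The principal symbols of the two summands are Hermitian and anticommute. At each non-zero covector at least one of them is invertible. So $T$ is elliptic. It annihilates $v\otimes1$.
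\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}]
Let $z_1,\dots,z_k$ be an orthonormal basis of $Z(T)$, and let $A_0$ be the direct sum of $T$ and $k$ copies of $\mathcal D$. Since $\mathcal D$ has the unique continuation property \cite[Chapter 8]{BW93}, we have $Z:=Z(A_0)=Z(T)$. Let $w_j\in\ker A_0$ be the constant function $1$ in the $j$-th copy. With the fibre inner product $(\cdot,\cdot)$, define
\[
Ku=\sum_j\bigl((u,z_j)w_j+(u,w_j)z_j\bigr),\qquad A(x)=A_0+x_1+x_2K .
\]

We claim that $Z(A(x))=0$ for small $x\ne0$. Otherwise there are non-zero $x^{(n)}\to0$ and unit vectors $u_n\in Z(A(x^{(n)}))$. By the elliptic estimate on $H^1_0$ and compactness, we may assume that $u_n\to z\in Z$ in $X$ and that $x^{(n)}/|x^{(n)}|\to\bar x$. For smooth $w\in\ker A_0$ we have $\ip{A_0u_n}{w}=0$. Dividing the equation for $u_n$ by $|x^{(n)}|$, we obtain $\ip{(\bar x_1+\bar x_2K)z}{w}=0$. The choices $w=z_j$ and $w=w_j$ give
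\[
\bar x_1\ip{z}{z_j}=\bar x_2\ip{z}{z_j}=0\quad\text{for all }j .
\]
This contradicts $\norm{z}=1$ and proves the claim.

All $A(x)$ have the same $J$, and $J^2=-I$. So $\la=\mu(A_0)^\perp=J\mu(A_0)$ is Lagrangian. It is the kernel of the orthogonal Calder\'on projection of $A_0$. By Lemma \ref{l:reduction}c and the openness of the Fredholm property, $(\la,\mu(A(x)))$ is a Fredholm pair for small $x$. The kernel of $A_{0,\la}$ is $Z$. Fix $r>0$ so small that all this holds for $|x|\le r$, and that $A_{0,\la}$ has no non-zero spectrum in $[-r,r]$.

\emph{a}. Along the segment from $(-r,0)$ to $(r,0)$ the spectral flow is $k$. Corollary \ref{c:cases}c applies, with a single crossing of signature $k$. So the Cauchy data spaces are continuous and $\Mas=0$.

\emph{b}. Close the segment by the upper half-circle. The loop is contractible in the disc, so $\SF=0$. Corollary \ref{c:cases}c gives $\Mas=k$.

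\emph{c}. Take a smooth arc in the disc which runs along the segment, passing the origin with non-zero speed, and then returns through $x_2>0$ to $(-r/2,0)$. Let it be constant near its ends. As in (b), it has $\SF=0$ and $\Mas=k$, and the same is true of its multiples by $2^{1-j}$, $j\ge1$. Traverse the $j$-th multiple during the interval $[1-\frac1j,1-\frac1{j+1}]$, and put $x(1)=0$. All derivatives tend to $0$ at $s=1$, so the curve is smooth. After $j$ arcs the Maslov index is $jk$.
\end{proof}

\appendix

\section{A Factorization of the Green Form}

\begin{lemma}\label{l:factor}
For $m=1$, let $\beta$ be a bounded measurable endomorphism of $E|_\Si$, and put $\e=\norm{\beta}_{L^\infty}$. For $m\ge2$, let $\beta$ be an operator which is bounded on $L$ and on $H_\Si^{-\sigma}$, and let $\e$ be the larger of its two norms. Put $B=I+\beta$. If $\e$ is small enough, there is an operator $G$ with
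\[
\norm{G-I}_{L\to L}+\norm{G-I}_{H_\Si^{m/2}\to H_\Si^{m/2}}+\norm{BG-I}_{H_\Si^{-m/2}\to H_\Si^{-m/2}}\le C\e .
\]
The three operators on the left depend holomorphically on $\beta$ in the respective norms.
\end{lemma}

For $m=1$ we use approximations of the identity adapted to $B$, a device from the proof of the $T(b)$ theorem by G.~David, J.-L.~Journ\'e and S.~Semmes \cite{DJS}. For a function $\psi$ on $\R^l$ write $\psi_k(x)=2^{kl}\psi(2^kx)$. We need the classical Carleson measure estimate \cite[Section 3.3]{Gr14}: if $\psi$ is a Schwartz function with integral zero and $\Psi\ge0$ is bounded and rapidly decreasing, then
\begin{equation}\label{e:carleson}
\sum_{k\ge0}\int|\psi_k*\beta|^2\,(\Psi_k*|g|)^2\,dx\le C\norm{\beta}_{L^\infty}^2\norm{g}_{L^2}^2 .
\end{equation}

\begin{proof}
\emph{The case $m=1$.} If $\Si$ is finite, take $G=I$. Otherwise choose smooth real functions $\chi_j$ with $\sum\chi_j^2=1$, supported in charts over which $E$ is unitarily trivial. In each chart extend $\beta$ by zero. If $G_j$ solves the resulting problem on $\R^l$, $l=\dim\Si$, then $G=\sum\chi_jG_j\chi_j$ solves it on $\Si$, because $B$ commutes with $\chi_j$. So we work on $\R^l$, and write $\norm{\cdot}_t$ for the norm of $H^t$.

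Let $\varphi$ be a real even Schwartz function with $\hat\varphi=1$ for $|\xi|\le1$ and $\hat\varphi=0$ for $|\xi|\ge2$. For $k\ge0$ put
\[
E_kf=\varphi_k*f,\qquad \Delta_k=E_{k+4}-E_{k+3},\qquad B_k=\varphi_k*B,
\]
and let $\Psi=|\varphi|*|\varphi|$. For small $\e$ the matrix functions $B_k$ are invertible, with $|B_k^{-1}|\le2$. The Fourier transform of $\Delta_kf$ is supported in $2^{k+3}\le|\xi|\le2^{k+5}$. For $f\in L^2$ with compactly supported Fourier transform, define
\[
h_k=\beta\Delta_kf,\qquad w_k=E_kB_k^{-1}E_kh_k,\qquad Gf=f-\sum_{k\ge0}w_k .
\]
The sum is finite, and $\norm{h_k}_0+\norm{w_k}_0\le C\e\norm{\Delta_kf}_0$. It suffices to prove the three estimates for such $f$.

\emph{The estimate on $H^{1/2}$.} The Fourier transform of $w_k$ is supported in $|\xi|\le2^{k+1}$. By the Cauchy--Schwarz inequality,
\[
(1+|\xi|)\Bigl|\sum_k\hat w_k(\xi)\Bigr|^2\le C\sum_k2^k|\hat w_k(\xi)|^2 .
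\]
Integration gives $\norm{Gf-f}_{1/2}\le C\e\norm{f}_{1/2}$.

\emph{The estimate on $L^2$.} Let $\psi=\varphi_6-\varphi_1$. Then $\hat\psi_k=1$ for $2^{k+2}\le|\xi|\le2^{k+6}$. Comparing Fourier supports, we find $E_kh_k=E_k\bigl((\psi_k*\beta)\Delta_kf\bigr)$. Hence, for $g\in L^2$,
\[
|\ip{w_k}{g}|\le2\int|\Delta_kf|\,|\psi_k*\beta|\,(\Psi_k*|g|)\,dx .
\]
Summing over $k$ and using \eqref{e:carleson}, we get $|\ip{Gf-f}{g}|\le C\e\norm{f}_0\norm{g}_0$.

\emph{The estimate on $H^{-1/2}$.} Put $N_k=BE_kB_k^{-1}E_k$. Then
\[
BGf-f=\beta E_3f+\sum_{k\ge0}(I-N_k)h_k,
\]
and $\norm{\beta E_3f}_0\le C\e\norm{f}_{-1/2}$. The adjoint $N_k^*=E_k(B_k^*)^{-1}E_kB^*$ fixes constant vectors, and its kernel is bounded by $C\Psi_k(x-x')$. Therefore
\begin{align*}
\norm{(I-N_k^*)g}_0^2&\le C\int\Psi_k(x)\,\norm{g-g(\cdot-x)}_0^2\,dx\\
&\le C\int\min(1,4^{-k}|\xi|^2)\,|\hat g(\xi)|^2\,d\xi .
\end{align*}
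It follows that $\sum_k2^k\norm{(I-N_k^*)g}_0^2\le C\norm{g}_{1/2}^2$. Thus
\[
\sum_k|\ip{(I-N_k)h_k}{g}|\le C\Bigl(\sum_k2^{-k}\norm{h_k}_0^2\Bigr)^{1/2}\norm{g}_{1/2}\le C\e\norm{f}_{-1/2}\norm{g}_{1/2}.
\]

\emph{The case $m\ge2$.} Now let $\Delta_k$ be the spectral projection of $\Phi$ for $[2^k,2^{k+1})$, and put $E_k=\sum_{j<k}\Delta_j$. For $\e\le\frac12$, the operator $E_kBE_k$ is invertible on $\ran E_k$, and its inverse has norm at most $2$ in $L$ and in $H_\Si^{-\sigma}$. Define
\[
G\Delta_k=\Delta_k-(E_kBE_k)^{-1}E_k\beta\Delta_k .
\]
The block $\Delta_j(G-I)\Delta_k$ vanishes for $j\ge k$. For $j<k$, the bound in $H^{-\sigma}_\Si$ shows that its norm in $L$ is at most $C\e2^{-\sigma(k-j)}$. By Schur's test, $G-I=O(\e)$ on $H^t_\Si$ for each $t\ge0$.

By construction $E_kBG\Delta_k=0$. So the block $\Delta_j(BG-I)\Delta_k$ vanishes for $j<k$. For $j\ge k$ its norm is at most $C\e$ in $L$, and hence at most $C\e2^{-(j-k)m/2}$ in $H_\Si^{-m/2}$. Schur's test gives the third estimate.

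\emph{Holomorphy.} In both cases the defining sums are finite for a dense set of $f$, and each term is holomorphic in $\beta$. Together with the uniform bounds, this gives holomorphy in the operator norms.
\end{proof}

\begin{rem}
An estimate such as \eqref{e:carleson} is to be expected here. Let $\phi$ be a smooth embedding of the closed disc into $\C$. The operator $D=\phi_y\partial_x-\phi_x\partial_y$ annihilates the pull-backs of holomorphic functions, and both $D$ and $D^t$ involve only first derivatives of $\phi$. Theorem \ref{t:cont} for $\left(\begin{smallmatrix}0&D^t\\ D&0\end{smallmatrix}\right)$ therefore implies that the $L^2$ Hardy space of a smooth curve varies continuously under $C^1$-small deformations. This fact is usually derived from A.~P.~Calder\'on's theorem on the Cauchy integral \cite{Ca77}.
\end{rem}

\end{document}
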